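\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\def\Xint#1{\mathchoice
   {\XXint\displaystyle\textstyle{#1}}%
   {\XXint\textstyle\scriptstyle{#1}}%
   {\XXint\scriptstyle\scriptscriptstyle{#1}}%
   {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
   \!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
     \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\begin{document}

\title[Optimal solvability conditions]
{Optimal solvability conditions for elliptic equations of Riccati and
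Schr\"odinger type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\A$ be a locally bounded, locally elliptic, symmetric matrix function on
an arbitrary open set $\Omega\subseteq\R^n$. We prove that the equation
$$-\dv(\A\nabla v)=\A\nabla v\cdot\nabla v+\sigma$$
has a solution in $L^{1,2}_{\loc}(\Omega)$ if and only if
$\sigma\in L^{-1,2}_{\loc}(\Omega)+L^1_{\loc}(\Omega)$ and the operator
$-\dv(\A\nabla\cdot)-\sigma$ is nonnegative. A necessary and sufficient
condition is also given for non-symmetric $\A$. This extends a theorem of Jaye,
Maz'ya and Verbitsky to the critical upper form bound, and removes the lower
form bound from it.

For the linear equation $-\dv(\A\nabla u)=\sigma u$, we show that every
$\sigma\in L^{-1,2}_{\loc}(\Omega)$ with upper form bound less than one admits
a positive solution in $L^{1,2}_{\loc}(\Omega)$ when $n\le 6$, and that this is
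false for each $n\ge7$. In the latter case we find the sharp local conditions
on $\sigma$ in the Sobolev, Morrey and Lebesgue scales.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
This paper is concerned with the question of which real distributions $\sigma$,
on an open set $\Omega\subseteq\R^n$, admit a positive solution of the equation
of Schr\"odinger type
\begin{equation}\label{schro}
-\dv(\A\nabla u)=\sigma u\quad\text{in }\Omega,
\end{equation}
or a solution of the associated equation of Riccati type
\begin{equation}\label{ric}
-\dv(\A\nabla v)=\A\nabla v\cdot\nabla v+\sigma\quad\text{in }\Omega.
\end{equation}
Solutions are sought in the local Sobolev space $L^{1,2}_{\loc}(\Omega)$, and
the equations are understood in the sense of distributions. Throughout, $\A$ is
a real measurable $n\times n$ matrix function, not necessarily symmetric, and
for each $U\subset\subset\Omega$ there are $m_U,M_U>0$ such that
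\begin{equation}\label{elliptic}
m_U|\xi|^2\le\A(x)\xi\cdot\xi\quad\text{and}\quad|\A(x)\xi|\le M_U|\xi|
\end{equation}
for all $\xi\in\R^n$ and almost every $x\in U$. We call $\A$ \emph{uniformly
elliptic} if the constants can be taken independent of $U$. The relevant
conditions on $\sigma$ are the upper form bound
\begin{equation}\label{upper}
\langle\sigma,h^2\rangle\le\lambda\int_\Omega\A\nabla h\cdot\nabla h\,dx
\quad\text{for all }h\in C_0^\infty(\Omega),
\end{equation}
and the lower form bound
\begin{equation}\label{lower}
\langle\sigma,h^2\rangle\ge-\Lambda\int_\Omega\A\nabla h\cdot\nabla h\,dx
\quad\text{for all }h\in C_0^\infty(\Omega).
\end{equation}

For uniformly elliptic $\A$, Jaye, Maz'ya and Verbitsky
\cite[Theorem 1.1]{JMV} proved that \eqref{upper} with $\lambda<1$, together
with \eqref{lower}, yields a positive solution $u$ of \eqref{schro}. The
function $v=\log u$ then solves \eqref{ric} and satisfies
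\begin{equation}\label{mult}
\int_\Omega|\nabla v|^2h^2\,dx\le C_0\int_\Omega|\nabla h|^2dx
\quad\text{for all }h\in C_0^\infty(\Omega).
\end{equation}
In the opposite direction, for symmetric $\A$, a solution of \eqref{ric} only
returns \eqref{upper} with $\lambda=1$. For this critical value,
\cite[Theorem 5.1]{JMV} provides a supersolution of \eqref{ric} rather than a
solution. If \eqref{mult} is not required, then \cite[Theorem 1.2]{JMV}, again
for $\lambda<1$, replaces \eqref{lower} by $\sigma\in L^{-1,2}_{\loc}(\Omega)$
when $n\le2$, and by the Morrey condition
\begin{equation}\label{morrey}
\sigma=\dv\vec G,\qquad\vec G\in\mathcal L^{2,q}_{\loc}(\Omega)^n,
\end{equation}
with $q=n-2$ when $n\ge3$. (The function spaces are defined in
Sec.~\ref{notation}.)

Complete answers were known for the Laplacian on the line and in the plane.
Kappeler, Perry, Shubin and Topalov \cite{KPST} showed that for
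$\sigma\in L^{-1,2}_{\loc}(\R)$, solvability of \eqref{ric} is equivalent to
\eqref{upper} with $\lambda=1$. Recently Nachman, Perry and Tataru
\cite[Sec.~6]{NPT} proved this equivalence for
$\sigma\in\dot H^{-1}(\R^2)+L^1(\R^2)$, with solutions in the global space
$\dot H^1(\R^2)$. In higher dimensions, versions of the
Agmon--Allegretto--Piepenbrink principle have been obtained by Pinchover and
Psaradakis \cite{PP} for Morrey potentials that support Harnack's inequality,
and by Lucia and Prashanth \cite{LP} for $\sigma\in L^1_{\loc}$ with
$\sigma_-\in L^p_{\loc}$, $p>n/2$. Buccheri, Orsina and Ponce \cite{BOP} study
supersolutions for arbitrary Borel potentials. The Dirichlet problems for
\eqref{schro} and \eqref{ric} with $\sigma\ge0$ are treated by Frazier and
Verbitsky \cite{FV}.

Our first theorem characterizes the solvability of \eqref{ric} for every $n$,
$\Omega$ and $\A$. If a solution exists, then plainly $\sigma$ belongs to
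$$\X(\Omega)=L^{-1,2}_{\loc}(\Omega)+L^1_{\loc}(\Omega).$$
No other local condition is needed. To cover non-symmetric matrices we use the
functional of Donsker and Varadhan \cite{DV}, defined for
$0\le\varphi\in C_0^\infty(\Omega)$ by
$$I(\varphi)=\sup_{v\in L^{1,2}_{\loc}(\Omega)}\int_\Omega
\bigl(\A\nabla v\cdot\nabla\varphi-\varphi\,\A\nabla v\cdot\nabla v\bigr)\,dx.$$

\begin{thm}\label{ricthm}
Let $\Omega\subseteq\R^n$, $n\ge1$, be an open set, let $\A$ satisfy
\eqref{elliptic}, and let $\sigma\in D'(\Omega)$.

{\rm(i)} If $\sigma\in\X(\Omega)$ and \eqref{upper} holds with $\lambda=1$,
then \eqref{ric} has a solution $v\in L^{1,2}_{\loc}(\Omega)$.

{\rm(ii)} If $\A$ is symmetric, then the two conditions in {\rm(i)} are also
necessary for the existence of such a solution.

{\rm(iii)} For general $\A$, such a solution exists if and only if
$\sigma\in\X(\Omega)$ and
\begin{equation}\label{dv}
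\langle\sigma,\varphi\rangle\le I(\varphi)
\quad\text{for all }0\le\varphi\in C_0^\infty(\Omega).
\end{equation}
\end{thm}

In particular, the correspondence between form boundedness and \eqref{ric} in
\cite[Theorem 1.1]{JMV} becomes an equivalence.

\begin{cor}\label{formcor}
Let $\A$ be uniformly elliptic. If $\sigma\in D'(\Omega)$ satisfies
\eqref{upper} with $\lambda=1$ and \eqref{lower} with some $\Lambda>0$, then
\eqref{ric} has a solution $v\in L^{1,2}_{\loc}(\Omega)$ satisfying
\eqref{mult} for some $C_0$. For symmetric $\A$ the converse holds.
\end{cor}

\subsection{}
For the linear equation \eqref{schro}, the assumption $\lambda<1$ cannot be
dropped, as the Hardy potential shows \cite[Sec.~7]{JMV}. It is also natural to
assume $\sigma\in L^{-1,2}_{\loc}(\Omega)$, so that $\sigma u$ is defined for
all $u\in L^{1,2}_{\loc}(\Omega)$. Whether these two assumptions suffice
depends on the dimension.

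\begin{thm}\label{schrothm}
Let $\Omega\subseteq\R^n$ be an open set, and let $\A$ satisfy
\eqref{elliptic}. Suppose that $\sigma\in L^{-1,2}_{\loc}(\Omega)$ satisfies
\eqref{upper} with $0\le\lambda<1$, and that one of the following holds:

{\rm(a)} $n\le6$;

{\rm(b)} $n\ge7$, and $\sigma\in L^{-1,p}_{\loc}(\Omega)$ for some
$p>(n-1)/3$;

{\rm(c)} $n\ge7$, and \eqref{morrey} holds for some $q>n-6$;

{\rm(d)} $n\ge7$, and $\sigma\ge-f$, where $f\in L^p_{\loc}(\Omega)$ for some
$p>(n-1)/4$.

\noindent Then \eqref{schro} has a positive solution
$u\in L^{1,2}_{\loc}(\Omega)$, with $\log u\in L^{1,2}_{\loc}(\Omega)$.
\end{thm}

In the three scales (b), (c) and (d), the exponents reached in \cite{JMV} are
the scale invariant ones, namely $p=n$, $q=n-2$ and $p=n/2$. A single example
shows that each of (a)--(d) is sharp, and that the three endpoints are
excluded.

\begin{thm}\label{counterthm}
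Let $n\ge7$. There exists a function $\sigma\le0$ in
$L^{(n-1)/4}_{\loc}(\R^n)$ such that
$$\sigma=\dv\vec G,\qquad
|\vec G|\in L^{(n-1)/3}_{\loc}(\R^n)\cap\mathcal L^{2,n-6}_{\loc}(\R^n),$$
and the only nonnegative solution $u\in L^{1,2}_{\loc}(\R^n)$ of
$-\Delta u=\sigma u$ is $u=0$.
\end{thm}

This potential lies in $L^{-1,2}_{\loc}(\R^n)$ and satisfies \eqref{upper} with
$\lambda=0$. So \eqref{ric} may be solvable when \eqref{schro} has no positive
solution, and Theorem \ref{ricthm} cannot be proved by taking the logarithm of
a solution of \eqref{schro}.

\subsection{}
Let us describe the proofs and the origin of their ingredients. The difficulty
with \eqref{ric} is that a weak limit of solutions is in general only a
supersolution. In fact, we show that for $n\ge2$ \emph{every} supersolution is
such a limit (Proposition \ref{dense}). Solutions are found as extreme points
of a convex set, consisting of the functions $e^{v-v_0}$ with $v$ a
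supersolution and $v_0$ a fixed supersolution, subject to a weighted $L^1$
constraint. The main step is to choose the weight so that this set is compact
in $L^1_{\loc}(\Omega)$. The set is a cap in the sense of Choquet, see
\cite{Phelps}. That \eqref{ric} does not detect sources of $e^v$ on sets of
capacity zero, which is the reason for expecting extreme points to be
solutions, was observed for more regular data in \cite{ADP,AHBV}.

For Theorem \ref{schrothm} we keep the approximating sequence and the two
Caccioppoli estimates of \cite[Sec.~3]{JMV}. The $BMO$ bound for $\log u$ on
which \cite{JMV} relies is no longer available, and the doubling argument is
replaced by Proposition \ref{growth}. Its proof is a growth argument in the
spirit of Domar \cite{Domar}. The selection of good spheres, which replaces $n$
by $n-1$, is a device used by Bella and Sch\"affner \cite{BS}. For equations
with drift, this device and counterexamples concentrated on thin tubes appear
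in the work of Albritton and Dong \cite{AD}.

\section{Preliminaries}

\subsection{Notation and function spaces}\label{notation}
We write $L^{1,2}_{\loc}(\Omega)$ for the space of $u\in L^2_{\loc}(\Omega)$
with $\nabla u\in L^2_{\loc}(\Omega)^n$, and $\T$ for the space of its bounded,
compactly supported elements. A distribution belongs to
$L^{-1,p}_{\loc}(\Omega)$ if on each $U\subset\subset\Omega$ it equals
$\dv\vec G$ for some $\vec G\in L^p(U)^n$. The Morrey space
$\mathcal L^{2,q}_{\loc}(\Omega)$ consists of those $g$ for which
$\int_{B(z,s)}|g|^2dx\le C_Us^q$ whenever
$B(z,s)\subset U\subset\subset\Omega$. We put $B_r=B(0,r)$, and denote averages
by $\dashint$.

For $\sigma\in L^{-1,2}_{\loc}(\Omega)$, equation \eqref{schro} means that
$\int\A\nabla u\cdot\nabla\varphi\,dx=\langle\sigma,u\varphi\rangle$ for all
$\varphi\in C_0^\infty(\Omega)$. As in \cite{JMV}, positive means positive
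quasi-everywhere. This is automatic when $\log u\in L^{1,2}_{\loc}(\Omega)$.

By a partition of unity, each $\mu\in\X(\Omega)$ can be written as
$\mu=\dv\vec G+f$ with $\vec G\in L^2_{\loc}(\Omega)^n$ and
$f\in L^1_{\loc}(\Omega)$. We set
$$\langle\mu,\varphi\rangle=\int_\Omega(f\varphi-\vec G\cdot\nabla\varphi)\,dx,
\qquad\varphi\in\T.$$
Mollifying $\varphi$, one sees that this does not depend on the representation,
and that it is nonnegative if $\mu\ge0$ and $\varphi\ge0$.

Since components can be treated separately, we assume from now on that $\Omega$
is connected. Fix an exhaustion of $\Omega$ by smooth bounded connected open
sets $\Omega_j\subset\subset\Omega_{j+1}$, and a ball
$B\subset\subset\Omega_1$. Choose $\varepsilon_j\to0$ with
$0<\varepsilon_j<\operatorname{dist}(\Omega_j,\partial\Omega)$. For a
distribution $F$ on $\Omega$, we denote by
$F^{(j)}\in C^\infty(\overline\Omega_j)$ its convolution with a standard
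nonnegative mollifier supported in $B_{\varepsilon_j}$.

\subsection{Supersolutions of \eqref{ric}}
Let $\sigma\in\X(\Omega)$. For $v\in L^{1,2}_{\loc}(\Omega)$, put
$$\mu[v]=-\dv(\A\nabla v)-\A\nabla v\cdot\nabla v-\sigma\in\X(\Omega).$$
Thus $v$ is a solution of \eqref{ric} if $\mu[v]=0$. We call $v$ a
\emph{supersolution} if $\mu[v]\ge0$.

\begin{lem}\label{basic}
{\rm(i)} If $U\subset\subset\Omega$ and $h\in C_0^\infty(U)$, then
\begin{equation}\label{logest}
\frac{m_U}{2}\int|\nabla v|^2h^2dx\le\frac{2M_U^2}{m_U}\int|\nabla h|^2dx
-\langle\sigma,h^2\rangle-\langle\mu[v],h^2\rangle.
\end{equation}

{\rm(ii)} If $0\le\varphi\in\T$, then $v\mapsto\langle\mu[v],\varphi\rangle$ is
concave and weakly upper semicontinuous on $L^{1,2}_{\loc}(\Omega)$.

{\rm(iii)} If $\nabla v_j$ is bounded in $L^2_{\loc}(\Omega)^n$, then a
subsequence of $v_j-\dashint_Bv_j\,dx$ converges weakly in
$L^{1,2}_{\loc}(\Omega)$ and almost everywhere.
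\end{lem}

\begin{proof}
Statement (i) follows from the definition of $\mu[v]$, \eqref{elliptic} and
Cauchy's inequality. The functional in (ii) is a continuous affine functional
minus a continuous nonnegative quadratic form. Statement (iii) follows from the
Poincar\'e inequality and Rellich's theorem in each $\Omega_k$, by a diagonal
argument.
\end{proof}

The next lemma expresses the linear structure behind \eqref{ric} without
assuming any integrability of $e^v$.

\begin{lem}\label{change}
Let $v,w\in L^{1,2}_{\loc}(\Omega)$, $\vec b=(\A+\A^t)\nabla v$ and
$\varphi\in\T$. Then
\begin{equation}\label{shift}
\begin{split}
\langle\mu[v+w],\varphi\rangle={}&\langle\mu[v],\varphi\rangle
+\int\A\nabla w\cdot\nabla\varphi\,dx\\
&-\int(\vec b\cdot\nabla w+\A\nabla w\cdot\nabla w)\varphi\,dx.
\end{split}
\end{equation}
If $\theta\in L^{1,2}_{\loc}(\Omega)$ and $1\le\theta\le2$, then
\begin{equation}\label{factor}
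\langle\mu[v+\log\theta],\theta\varphi\rangle
=\langle\mu[v],\theta\varphi\rangle
+\int\bigl(\A\nabla\theta\cdot\nabla\varphi
-\varphi\,\vec b\cdot\nabla\theta\bigr)dx.
\end{equation}
If $v_1,v_2$ are supersolutions (respectively, solutions) and $c_1,c_2>0$, then
$\log(c_1e^{v_1}+c_2e^{v_2})$ is a supersolution (respectively, a solution).
\end{lem}

\begin{proof}
Expanding the quadratic term gives \eqref{shift}. Applying \eqref{shift} to
$w=\log\theta$ and the test function $\theta\varphi$ gives \eqref{factor}.

In the last assertion we may take $c_1=c_2=1$. The functions
$v=\log(e^{v_1}+e^{v_2})$ and $\theta_i=e^{v_i-v}\in[0,1]$ are Lipschitz
functions of $(v_1,v_2)$, so they lie in $L^{1,2}_{\loc}(\Omega)$. We have
$\theta_1+\theta_2=1$, $\nabla v=\sum_i\theta_i\nabla v_i$ and
$\nabla\theta_i=\theta_i(\nabla v_i-\nabla v)$. Hence
$$\sum_{i=1}^2\bigl(\A\nabla v_i\cdot\nabla(\theta_i\varphi)
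-\theta_i\varphi\,\A\nabla v_i\cdot\nabla v_i\bigr)
=\A\nabla v\cdot\nabla\varphi-\varphi\,\A\nabla v\cdot\nabla v,$$
and so
$\langle\mu[v],\varphi\rangle=\sum_i\langle\mu[v_i],\theta_i\varphi\rangle$.
\end{proof}

\subsection{On Caccioppoli inequalities and the growth of the logarithm}
The following proposition is the tool behind Theorem \ref{schrothm}. A $BMO$
estimate for $\log u$ would correspond to $\beta=0$ in \eqref{g3}, for all
centers $z$.

\begin{prop}\label{growth}
Let $0<\beta<1$ and $K\ge1$. Let $u=e^v$, where
$u,v\in L^{1,2}_{\loc}(B_4)$ and $\int_{B_4}|v|\,dx\le K$. Suppose that
\begin{equation}\label{g1}
\int|\nabla u|^2\psi^2dx\le K\int u^2|\nabla\psi|^2dx
\quad\text{for all }\psi\in C_0^\infty(B_4).
\end{equation}
Suppose also that there is a set $R\subset(1,2)$ of measure at least $1/2$ such
that
\begin{equation}\label{g3}
\dashint_{B(z,s)}|\nabla v|^2dx\le Ks^{-2-2\beta}
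\quad\text{whenever }|z|\in R,\ 0<s\le1.
\end{equation}
Then $\int_{B_1}(u^2+|\nabla u|^2)\,dx\le C(n,K,\beta)$.
\end{prop}

\begin{proof}
Constants $C$ depend only on $n$, $K$ and $\beta$. We use the following form of
the Poincar\'e inequality: if $u\le T$ on at least half of a ball $Q$ of radius
$s$, then
\begin{equation}\label{poinc}
\int_Qu^2dx\le2T^2|Q|+Cs^2\int_Q|\nabla u|^2dx.
\end{equation}
By \eqref{g3}, the mean oscillation of $v$ on $B(z,s)$ is at most
$Cs^{-\beta}$. Summing over dyadic radii between $s$ and $1$, we get
\begin{equation}\label{vmean}
\dashint_{B(z,s)}|v|\,dx\le Cs^{-\beta}
\quad\text{whenever }|z|\in R,\ 0<s\le1.
\end{equation}

Let $E(r)=\int_{B_r}|\nabla u|^2dx$. We first bound $E(1)$, and may assume that
$E(1)=e^L$ with $L\ge1$. Put $r_0=1$ and, as long as $r_k<2$, put
$$r_{k+1}=\max\{r\le2:\ E(r)\le e^{L+k+1}\}.$$
Since $E$ is continuous and $E(2)<\infty$, this divides $[1,2]$ into finitely
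many intervals $[r_k,r_{k+1}]$ of positive length, for each of which
$$E(r_k)=e^{L+k},\qquad E(r_{k+1})\le e\,E(r_k).$$

Consider an interval that meets $R$, and let $\delta=r_{k+1}-r_k\le1$. Let
$$S=\{x:\ r_k+\delta/3\le|x|\le r_k+2\delta/3\}.$$
For $0<\varepsilon<1/3$ to be chosen, cover $S$ by balls $Q_i$ of radius
$\varepsilon\delta$, centered in $S$, with overlap at most $C(n)$. Each $Q_i$
lies in $B_{r_{k+1}}$, and also in a ball $B(z_i,\delta)$ with $|z_i|\in R$. By
\eqref{vmean} and Chebyshev's inequality,
$$u\le T:=\exp(C\varepsilon^{-n}\delta^{-\beta})
\quad\text{on at least half of }Q_i.$$
Summing \eqref{poinc} over $i$ yields
$\int_Su^2dx\le CT^2+C\varepsilon^2\delta^2E(r_{k+1})$. Now apply \eqref{g1}
with $\psi=1$ on $B_{r_k}$ and $|\nabla\psi|\le C\delta^{-1}\mathbf 1_S$. This
gives
$$E(r_k)\le C\delta^{-2}T^2+C\varepsilon^2E(r_k).$$
Fix $\varepsilon$ so that $C\varepsilon^2\le1/2$. Then
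$e^{L+k}\le C\delta^{-2}\exp(C\delta^{-\beta})$, so that
$L+k\le C\delta^{-\beta}$, that is, $\delta\le C(L+k)^{-1/\beta}$.

The intervals just considered cover $R$. As $\beta<1$, we conclude that
$$\frac12\le C\sum_{k\ge0}(L+k)^{-1/\beta}\le CL^{1-1/\beta},$$
and hence $L\le C$. Finally, $u\le e^{C}$ on at least half of $B_1$, so
\eqref{poinc} bounds $\int_{B_1}u^2dx$.
\end{proof}

\section{The proofs of Theorems \ref{ricthm} and \ref{schrothm}}

\subsection{Existence of a supersolution}
For uniformly elliptic $\A$, the existence of a supersolution under
\eqref{upper} with $\lambda=1$ is proved in \cite[Sec.~5]{JMV}. A separation
argument gives the exact condition.

\begin{prop}\label{super}
Let $\sigma\in\X(\Omega)$. A supersolution of \eqref{ric} exists if and only if
\eqref{dv} holds. Condition \eqref{upper} with $\lambda=1$ implies \eqref{dv},
and is equivalent to it if $\A$ is symmetric.
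\end{prop}

\begin{proof}
The necessity of \eqref{dv} is immediate from the definition of $I$. Assume
\eqref{dv}. Choose nonnegative $\varphi_i\in C_0^\infty(\Omega)$, $i\ge1$, such
that every nonnegative test function is a $C^1$ limit of functions $\varphi_i$
supported in a common compact set. We include among them functions $h_k^2$,
where $h_k\in C_0^\infty(\Omega)$ equals $1$ on $\Omega_k$.

For $N\ge1$, let $\Xi_N$ be the set of $\xi\in\R^N$ for which some
$v\in L^{1,2}_{\loc}(\Omega)$ satisfies
$\xi_i\le\langle\mu[v],\varphi_i\rangle$ for all $i\le N$. It is convex by
Lemma \ref{basic}(ii). Suppose that $0$ is not in its closure. Then there is
$c\in\R^N$ with $\sup_{\xi\in\Xi_N}c\cdot\xi<0$. All $c_i$ are nonnegative,
because $\Xi_N$ is stable under decreasing a coordinate. The function
$\varphi=\sum c_i\varphi_i$ then satisfies
$I(\varphi)-\langle\sigma,\varphi\rangle<0$, contrary to \eqref{dv}.

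Hence there are $v_N$ with $\langle\mu[v_N],\varphi_i\rangle\ge-1/N$ for
$i\le N$. By \eqref{logest} with $h=h_k$, the gradients $\nabla v_N$ are
bounded in $L^2_{\loc}(\Omega)^n$. Parts (ii) and (iii) of Lemma \ref{basic}
yield a limit $v$ with $\langle\mu[v],\varphi_i\rangle\ge0$ for all $i$. This
$v$ is a supersolution.

Next assume \eqref{upper} with $\lambda=1$, and let
$0\le\varphi\in C_0^\infty(\Omega)$. Put
$h_\varepsilon=(\varphi+\varepsilon^2)^{1/2}-\varepsilon\in C_0^\infty(\Omega)$.
Taking $v=\frac12\log(\varphi+\varepsilon^2)$ in the definition of $I$, we find
$$I(\varphi)\ge\int\frac{\A\nabla\varphi\cdot\nabla\varphi}
{4(\varphi+\varepsilon^2)}\,dx
=\int\A\nabla h_\varepsilon\cdot\nabla h_\varepsilon\,dx
\ge\langle\sigma,h_\varepsilon^2\rangle.$$
As $\varepsilon\to0$, we have $h_\varepsilon^2\to\varphi$ uniformly, and
$$\nabla(h_\varepsilon^2)
=\bigl(1-\varepsilon(\varphi+\varepsilon^2)^{-1/2}\bigr)\nabla\varphi
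\to\nabla\varphi\quad\text{in }L^2.$$
Thus \eqref{dv} follows. Finally, if $\A$ is symmetric, then
$$2h\,\A\nabla v\cdot\nabla h-h^2\A\nabla v\cdot\nabla v
\le\A\nabla h\cdot\nabla h,$$
so \eqref{dv} with $\varphi=h^2$ gives \eqref{upper} with $\lambda=1$.
\end{proof}

\subsection{From supersolutions to solutions}
The main part of Theorem \ref{ricthm} is contained in the following statement.

\begin{prop}\label{dense}
Let $n\ge2$ and $\sigma\in\X(\Omega)$. Every supersolution $v_0$ of \eqref{ric}
is the weak limit in $L^{1,2}_{\loc}(\Omega)$ of a sequence of solutions of
\eqref{ric}.
\end{prop}

Fix $v_0$. Put $\vec b_0=(\A+\A^t)\nabla v_0$, and write
$\mu[v_0]=\dv\vec G_0+f_0$ with $\vec G_0\in L^2_{\loc}(\Omega)^n$ and
$f_0\in L^1_{\loc}(\Omega)$. Choose a continuous function $\eta>0$ on $\Omega$
such that the weight
$$W=\eta\,(1+|\vec b_0|^2+|\vec G_0|^2+|f_0|)$$
satisfies $\int_\Omega W\,dx=1$. Define
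$$\mathcal K=\{0\}\cup\Bigl\{e^w:\ v_0+w\text{ is a supersolution, }
\int_\Omega e^wW\,dx\le1\Bigr\}.$$
This set contains the constant $1$, and it is convex by Lemma \ref{change}.

\begin{lem}\label{compact}
The set $\mathcal K$ is compact in $L^1_{\loc}(\Omega)$.
\end{lem}

\begin{proof}
Let $\theta=e^w\in\mathcal K$ and $s=1-\frac1{2n}$. By \eqref{shift}, for
$0\le\varphi\in\T$,
$$\int\varphi\,\A\nabla w\cdot\nabla w\,dx
\le\int\bigl((\A\nabla w-\vec G_0)\cdot\nabla\varphi
+(f_0-\vec b_0\cdot\nabla w)\varphi\bigr)dx.$$
Let $U\subset\subset\Omega$, $h\in C_0^\infty(U)$ and $w_k=\min(w,k)$. Take
$\varphi=h^2e^{sw_k}\in\T$, so that
$\nabla\varphi=2he^{sw_k}\nabla h+s\varphi\nabla w_k$. Since
$\A\nabla w\cdot\nabla w_k\le\A\nabla w\cdot\nabla w$, we obtain
\begin{align*}
(1-s)m_U\int h^2e^{sw_k}|\nabla w|^2dx
&\le\int2|h||\nabla h|\,e^{sw_k}\bigl(M_U|\nabla w|+|\vec G_0|\bigr)dx\\
&\quad+\int h^2e^{sw_k}\bigl((|\vec b_0|+|\vec G_0|)|\nabla w|+|f_0|\bigr)dx.
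\end{align*}
Apply Cauchy's inequality, use $e^{sw_k}\le1+\theta$, and let $k\to\infty$. As
$\eta$ is bounded below on $U$, the result is
$$\int h^2\theta^s|\nabla w|^2dx\le C\int_U(1+\theta)W\,dx\le2C,$$
with $C$ independent of $\theta$. Moreover, $\mathcal K$ is bounded in
$L^1_{\loc}(\Omega)$ because $W\ge\eta$. Thus
$\{\theta^{s/2}:\theta\in\mathcal K\}$ is bounded in $L^{1,2}_{\loc}(\Omega)$.
By the embedding $L^{1,2}_{\loc}\subset L^{2n/(n-1)}_{\loc}$, the set
$\mathcal K$ is bounded in $L^p_{\loc}(\Omega)$ with $p=sn/(n-1)>1$.

By Rellich's theorem and this higher integrability, any sequence
$\theta_j=e^{w_j}$ in $\mathcal K$ has a subsequence that converges almost
everywhere and in $L^1_{\loc}(\Omega)$ to some $\theta$. Fatou's lemma gives
$\int\theta W\,dx\le1$. Let $c_j=\dashint_Bw_j\,dx$. By Lemma \ref{basic}, we
may assume that $w_j-c_j\to w$ almost everywhere, where $v_0+w$ is a
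supersolution, and that $c_j\to c\in[-\infty,\infty]$. Since $\theta$ is finite
almost everywhere, $c\ne+\infty$. So $\theta=0$ or $\theta=e^{w+c}$, and in
either case $\theta\in\mathcal K$.
\end{proof}

To identify the extreme points of $\mathcal K$, we split a supersolution
according to a decomposition of the measure $\mu[v]$.

\begin{lem}\label{split}
Let $v$ be a supersolution, $\mu=\mu[v]$ and $\vec b=(\A+\A^t)\nabla v$. For
each $\chi\in C_0^\infty(\Omega)$ with $0\le\chi\le1$, there exists
$\zeta\in L^{1,2}_{\loc}(\Omega)$ with $0\le\zeta\le1$ such that, for all
$\varphi\in\T$,
\begin{equation}\label{zeta}
\int\bigl(\A\nabla\zeta\cdot\nabla\varphi
-\varphi\,\vec b\cdot\nabla\zeta\bigr)dx
+\langle\mu,\zeta\varphi\rangle=\langle\mu,\chi\varphi\rangle.
\end{equation}
\end{lem}

\begin{proof}
In $\Omega_j$, consider the equation
$$-\dv(\A\nabla\zeta_j)-\vec b^{(j)}\cdot\nabla\zeta_j+\mu^{(j)}\zeta_j
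=\chi\mu^{(j)}$$
with zero boundary values. Its coefficients are bounded and $\mu^{(j)}\ge0$.
Hence it has a weak solution, and the weak maximum principle holds
\cite[Theorems 8.1 and 8.3]{GT}. Comparison with the constants $0$ and $1$
gives $0\le\zeta_j\le1$. For $h\in C_0^\infty(U)$, $U\subset\subset\Omega$, and
large $j$, the test function $\zeta_jh^2$ yields
$$m_U\int|\nabla\zeta_j|^2h^2dx
\le\int\bigl(2M_U|h||\nabla h|+|\vec b^{(j)}|h^2\bigr)|\nabla\zeta_j|\,dx
+\int\mu^{(j)}h^2dx.$$
So $\zeta_j$ is bounded in $L^{1,2}_{\loc}(\Omega)$, and a subsequence
converges to some $\zeta$, weakly and almost everywhere.

Write $\mu=\dv\vec G+f$ as in Sec.~\ref{notation}. Then
$\vec b^{(j)}\to\vec b$ and $\vec G^{(j)}\to\vec G$ in $L^2_{\loc}$, and
$f^{(j)}\to f$ in $L^1_{\loc}$. For $\varphi\in\T$, the functions
$\zeta_j\varphi$ converge to $\zeta\varphi$ boundedly almost everywhere, and
their gradients converge weakly in $L^2$. Therefore
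$$\int\mu^{(j)}\zeta_j\varphi\,dx
=\int\bigl(f^{(j)}\zeta_j\varphi
-\vec G^{(j)}\cdot\nabla(\zeta_j\varphi)\bigr)dx
\to\langle\mu,\zeta\varphi\rangle.$$
The other terms converge for the same reasons, and \eqref{zeta} follows.
\end{proof}

\begin{lem}\label{extreme}
If $\theta\ne0$ is an extreme point of $\mathcal K$, then $v=v_0+\log\theta$ is
a solution of \eqref{ric}.
\end{lem}

\begin{proof}
The distribution $\mu=\mu[v]$ is a nonnegative measure. Take $\chi$ and $\zeta$
as in Lemma \ref{split}. By \eqref{factor} and \eqref{zeta}, for all
$\varphi\in\T$,
\begin{align*}
\langle\mu[v+\log(1+\zeta)],(1+\zeta)\varphi\rangle
&=\langle\mu,(1+\chi)\varphi\rangle,\\
\langle\mu[v+\log(2-\zeta)],(2-\zeta)\varphi\rangle
&=\langle\mu,(2-\chi)\varphi\rangle.
\end{align*}
Division by $1+\zeta$ or $2-\zeta$ preserves the nonnegative elements of $\T$.
Hence $v+\log(1+\zeta)$ and $v+\log(2-\zeta)$ are supersolutions. Put
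$$\theta_1=\frac{1+\zeta}3\,\theta,\qquad\theta_2=\frac{2-\zeta}3\,\theta,
\qquad t_i=\frac{\int\theta_iW\,dx}{\int\theta W\,dx}.$$
Then $t_i>0$, $t_1+t_2=1$, $\theta_i/t_i\in\mathcal K$, and
$\theta=t_1(\theta_1/t_1)+t_2(\theta_2/t_2)$. Extremality gives
$\theta_1=t_1\theta$, so $\zeta$ is equal to a constant $c$. Now \eqref{zeta}
reads $(\chi-c)\mu=0$, and so $\chi$ is constant on $\supp\mu$. As $\chi$ was
arbitrary, $\mu=a\delta_{x_0}$ for some $a\ge0$ and $x_0\in\Omega$.

Since $n\ge2$, there are $\varphi_k\in C_0^\infty(\Omega)$ with
$0\le\varphi_k\le1=\varphi_k(x_0)$, whose supports shrink to $x_0$ and whose
gradients tend to zero in $L^2$. Because $\mu\in\X(\Omega)$, we get
$a=\langle\mu,\varphi_k\rangle\to0$. Thus $\mu=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dense}]
The space $L^1_{\loc}(\Omega)$ is locally convex and metrizable. By Lemma
\ref{compact} and the Krein--Milman theorem, the function $1\in\mathcal K$ is
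the limit of finite convex combinations $\theta_j$ of extreme points of
$\mathcal K$. We may assume that $\theta_j\ne0$ and that $\theta_j\to1$ almost
everywhere. By Lemmas \ref{extreme} and \ref{change}, each
$v_j=v_0+\log\theta_j$ is a solution of \eqref{ric}. The $v_j$ converge to
$v_0$ almost everywhere, and hence weakly in $L^{1,2}_{\loc}(\Omega)$ by parts
(i) and (iii) of Lemma \ref{basic}.
\end{proof}

\subsection{Proof of Theorem \ref{schrothm}}
\textit{Step 1} (\textit{An approximating sequence}). This step follows
\cite[Secs.~3.1 and 3.2]{JMV}. Applying \eqref{upper} to translates of $h$ and
averaging, we see that
\begin{equation}\label{upperj}
\int\sigma^{(j)}h^2dx\le\lambda\int\A^{(j)}\nabla h\cdot\nabla h\,dx
\quad\text{for all }h\in W_0^{1,2}(\Omega_j).
\end{equation}
By the Lax--Milgram lemma, there exists $u_j\in1+W_0^{1,2}(\Omega_j)$ with
$$-\dv(\A^{(j)}\nabla u_j)=\sigma^{(j)}u_j\quad\text{in }\Omega_j.$$
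Testing with $\min(u_j,0)$ and using \eqref{upperj} shows that $u_j\ge0$. The
coefficients are smooth, so $u_j$ is smooth in $\Omega_j$, and it is positive
there by Harnack's inequality. Multiply $u_j$ by a constant so that
$v_j=\log u_j$ has mean zero on $B$.

Let $U\subset\subset\Omega$ and $\psi\in C_0^\infty(U)$. In what follows $j$ is
large, and the constants do not depend on $j$ or $\psi$. Testing with
$u_j\psi^2$ and applying \eqref{upperj} to $u_j\psi$ gives
$$(1-\lambda)\int\psi^2\A^{(j)}\nabla u_j\cdot\nabla u_j\,dx
\le C\int\bigl(u_j|\psi||\nabla u_j||\nabla\psi|
+u_j^2|\nabla\psi|^2\bigr)dx.$$
Hence
\begin{equation}\label{cacc}
\int|\nabla u_j|^2\psi^2dx\le C\int u_j^2|\nabla\psi|^2dx.
\end{equation}
The function $v_j$ solves \eqref{ric} with the data $\A^{(j)}$ and
$\sigma^{(j)}$, so \eqref{logest} gives
\begin{equation}\label{logj}
\int|\nabla v_j|^2\psi^2dx\le C\int|\nabla\psi|^2dx
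+C\max\Bigl(0,-\int\sigma^{(j)}\psi^2dx\Bigr).
\end{equation}
In particular, $v_j$ is bounded in $L^{1,2}_{\loc}(\Omega)$.

\smallskip
\textit{Step 2} (\textit{A local gradient estimate}). We claim that $u_j$ is
bounded in $L^{1,2}_{\loc}(\Omega)$ as well. After a translation and dilation,
it suffices to bound $\int_{B_1}(u_j^2+|\nabla u_j|^2)\,dx$ when
$B_5\subset\subset\Omega$. By Step 1 and Proposition \ref{growth}, we only need
to verify \eqref{g3} for $v_j$, with $K$ and $\beta<1$ independent of $j$. The
set $R$ may depend on $j$.

In cases (a)--(c), write $\sigma=\dv\vec G$ in $B_5$, with $\vec G$ in $L^2$,
$L^p$ or $\mathcal L^{2,q}$ respectively. For $|z|\le2$ and $0<s\le1$, take
$\psi\in C_0^\infty(B(z,2s))$ in \eqref{logj}, with $0\le\psi\le1$, $\psi=1$ on
$B(z,s)$ and $|\nabla\psi|\le C/s$. This yields
\begin{equation}\label{cases}
\dashint_{B(z,s)}|\nabla v_j|^2dx\le\frac C{s^2}+
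\begin{cases}
\displaystyle\frac Cs\,\dashint_{B(z,2s)}|\vec G^{(j)}|\,dx
&\text{in cases (a)--(c)},\\[3mm]
\displaystyle C\,\dashint_{B(z,2s)}|f^{(j)}|\,dx&\text{in case (d)}.
\end{cases}
\end{equation}

Given $g\in L^p(B_4)$ with $1\le p<\infty$, let $\nu$ be the image of the
measure $|g|^pdx$ under the map $x\mapsto|x|$. By the weak type inequality for
the maximal function on the line, there is a set $R\subset(1,2)$ of measure at
least $1/2$ such that $\nu((r-2s,r+2s))\le Cs\|g\|_p^p$ for all $r\in R$ and
$s>0$. By H\"older's inequality,
\begin{equation}\label{spheres}
\dashint_{B(z,2s)}|g|\,dx\le C\|g\|_p\,s^{-(n-1)/p}
\quad\text{whenever }|z|\in R,\ 0<s\le1.
\end{equation}

We may assume $p<\infty$ in (b) and (d). Apply \eqref{spheres} to
$|\vec G^{(j)}|$ in cases (a) and (b), and to $f^{(j)}$ in case (d). In case
(c) take $R=(1,2)$ and use the Morrey bound, which is preserved by
mollification. The last term of \eqref{cases} is then at most $Cs^{-\gamma}$
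for $|z|\in R$, where $\gamma$ equals
$$1+\frac{n-1}2,\qquad1+\frac{n-1}p,\qquad1+\frac{n-q}2,\qquad\frac{n-1}p$$
in cases (a), (b), (c) and (d) respectively. In each case the hypothesis says
precisely that $\gamma<4$. So \eqref{g3} holds for any $\beta\in(0,1)$ with
$2+2\beta\ge\gamma$, and the claim is proved.

\smallskip
\textit{Step 3} (\textit{Passage to the limit}). Along a subsequence,
$v_j\to v$ and $u_j\to u=e^v$, weakly in $L^{1,2}_{\loc}(\Omega)$ and almost
everywhere. Let $\varphi\in C_0^\infty(\Omega)$, and write $\sigma=\dv\vec G$
with $\vec G\in L^2$ in a neighborhood of $\supp\varphi$. For large $j$,
$$\int\A^{(j)}\nabla u_j\cdot\nabla\varphi\,dx
=-\int\vec G^{(j)}\cdot\nabla(u_j\varphi)\,dx.$$
Since $\A^{(j)}\to\A$ and $\vec G^{(j)}\to\vec G$ in $L^2(\supp\varphi)$, we
may pass to the limit. Thus $u$ solves \eqref{schro}. \qed

\subsection{Proof of Theorem \ref{ricthm}}
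If \eqref{ric} has a solution, then $\sigma\in\X(\Omega)$. In view of
Proposition \ref{super}, all three statements follow once we show that
$\sigma\in\X(\Omega)$ and \eqref{dv} imply the existence of a solution. For
$n\ge2$, this is a consequence of Propositions \ref{super} and \ref{dense}.

Let $n=1$. Then $\X(\Omega)=L^{-1,2}_{\loc}(\Omega)$ and $\A$ is symmetric, so
\eqref{upper} holds with $\lambda=1$. Theorem \ref{schrothm} provides solutions
$u_j=e^{v_j}$ of \eqref{schro} with the potentials $(1-1/j)\sigma$, normalized
by $\int_Bv_j\,dx=0$. In one dimension, bounded subsets of
$L^{1,2}_{\loc}(\Omega)$ are locally uniformly bounded. Hence $\varphi/u_j$ is
an admissible test function for $\varphi\in C_0^\infty(\Omega)$, and $v_j$
solves \eqref{ric} with the potential $(1-1/j)\sigma$. By \eqref{logest}, the
sequence $v_j$ is bounded in $L^{1,2}_{\loc}(\Omega)$, and therefore so is
$u_j$. Along a subsequence, $v_j\to v$ and $u_j\to u=e^v$ weakly, and $u$
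solves \eqref{schro}. Testing with $\varphi/u$ shows that $v$ solves
\eqref{ric}. \qed

\section{Form boundedness and semi-boundedness}

\begin{proof}[Proof of Corollary \ref{formcor}]
Let $m$ and $M$ be the ellipticity constants. By polarization, \eqref{upper}
and \eqref{lower} give
$|\langle\sigma,gh\rangle|\le C\|\nabla g\|_2\|\nabla h\|_2$ for
$g,h\in C_0^\infty(\Omega)$. Taking $g=1$ on $U\subset\subset\Omega$, we see as
in \cite{JMV} that $\sigma\in L^{-1,2}_{\loc}(\Omega)$. Theorem \ref{ricthm}
provides a solution $v$ of \eqref{ric}. By \eqref{logest} and \eqref{lower}, it
satisfies \eqref{mult} with $C_0=4M^2/m^2+2\Lambda M/m$.

The converse is \cite[Theorem 1.1(iii)]{JMV}. Indeed, \eqref{upper} follows
from Theorem \ref{ricthm}(ii), while \eqref{lower} follows from \eqref{mult}
and the identity
\begin{equation*}
\langle\sigma,h^2\rangle=\int\bigl(2h\,\A\nabla v\cdot\nabla h
-h^2\A\nabla v\cdot\nabla v\bigr)dx.\qedhere
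\end{equation*}
\end{proof}

By \cite[Theorem 1.3]{JMV}, the operator $-\Delta-\sigma$ is nonnegative if and
only if $\sigma\le\dv\vec\Gamma-|\vec\Gamma|^2$ for some
$\vec\Gamma\in L^2_{\loc}(\Omega)^n$. We can now say exactly when equality can
be achieved. This describes the range of the Miura map on $L^2_{\loc}$ in every
dimension.

\begin{cor}
A distribution $\sigma$ has the form $\dv\vec\Gamma-|\vec\Gamma|^2$ with
$\vec\Gamma\in L^2_{\loc}(\Omega)^n$ if and only if $\sigma\in\X(\Omega)$ and
$\langle\sigma,h^2\rangle\le\int_\Omega|\nabla h|^2dx$ for all
$h\in C_0^\infty(\Omega)$.
\end{cor}

\begin{proof}
The necessity follows from the inequality
$-2h\vec\Gamma\cdot\nabla h-h^2|\vec\Gamma|^2\le|\nabla h|^2$. For the
sufficiency, take $\vec\Gamma=-\nabla v$ with $v$ from Theorem \ref{ricthm}.
\end{proof}

\section{An example in dimensions $n\ge7$}

In this section we prove Theorem \ref{counterthm}. Write
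$x=(t,y)\in\R\times\R^{n-1}$. We shall exhaust the complement of the axis
$\{y=0\}$ by sets $D_j$, each of which is a large ball with a thin tube around
the axis removed. The potential $V=-\sigma$ vanishes in a layer just outside
$D_j$. Along this layer, Harnack's inequality bounds a solution on all of
$\partial D_j$ in terms of its supremum over $B_1$. Just inside $\partial D_j$,
the potential is large enough to cancel this bound.

We use the following consequence of Harnack's inequality and the interior
gradient estimate for Poisson's equation, applied in a ball of radius
$(s^{-1}+\kappa)^{-1}$. There is a constant $H=H(n)$ such that, if $u\ge0$ and
$\Delta u=Vu$ in $B(x,s)$ with $0\le V\le\kappa^2$, then $u$ is $C^1$ and
\begin{equation}\label{harnack}
|\nabla u(x)|\le H(s^{-1}+\kappa)\,u(x).
\end{equation}

\subsection{The construction}
Fix a smooth function $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and
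$0$ on $[1,\infty)$. For $j\ge1$, and $a_j>0$ to be chosen, put
$$\rho_j(t)=\frac{a_j}{\cosh(2^jt)},\qquad
\ell_j(t)=\frac{8H\,2^{-j}}{\rho_j(t)},\qquad
P_j=\frac{32Hj}{\rho_j(4j)}.$$
Note that $\ell_j(t)\le P_j$ for $|t|\le4j$. With
$\omega_j(x)=\chi(|x|-4j+2)$, define the smooth function
$$\Phi_j(x)=\omega_j(x)\,\ell_j(t)\,\chi\Bigl(\frac{|y|}{\rho_j(t)}-5\Bigr)
+(1-\omega_j(x))P_j.$$
On the set $\{|y|\le5\rho_j(t)\}$ we have $\Phi_j=\Psi_j/a_j$, where
$$\Psi_j=a_j\bigl(\omega_j\ell_j+(1-\omega_j)P_j\bigr).$$
The function $\Psi_j$ is smooth, is constant outside a ball, and \emph{does not
depend on} $a_j$. Put
$$\kappa_j=\sup_{\R^n}\bigl(|\nabla\Psi_j|^2+|\Delta\Psi_j|\bigr)^{1/2},
\qquad c_j=2H(2+\kappa_j).$$
Starting from $a_0=1/2$, we choose $a_j$ so small that
\begin{equation}\label{aj}
a_j\le a_{j-1}/10\qquad\text{and}\qquad\ell_j(0)\ge2(c_j+j).
\end{equation}
Then $|\rho_j'|\le2^j\rho_j\le1/10$ and $\rho_{j+1}\le\rho_j/10$. Finally, let
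$$D_j=\{|x|<4j,\ |y|>4\rho_j(t)\},\qquad
V_j=\bigl(|\nabla\Phi_j|^2+|\Delta\Phi_j|\bigr)\mathbf 1_{D_j},$$
and put $V=\sum_{j\ge1}V_j$ and $\sigma=-V$.

Each $V_j$ is bounded. It vanishes on each of the sets
$$\{|x|>4j-1\},\qquad\{|y|\le4\rho_j(t)\},\qquad
\{|x|<4j-2,\ |y|>6\rho_j(t)\}.$$
Consequently the sum defining $V$ is locally finite away from the axis.
Moreover, $V_i=0$ for $i>j$ on the set $U_j=\{|x|<4j+1,\ |y|>\rho_j(t)\}$, and
so
\begin{align}
V&=0&&\text{on }U_j\cap\bigl(\{|y|<4\rho_j(t)\}\cup\{|x|>4j-1\}\bigr),
\label{free}\\
V&\le\kappa_j^2/a_j^2&&\text{on }U_j\cap\{|y|<5\rho_j(t)\}.\label{mild}
\end{align}

\subsection{The size of the potential}
Fix a ball $B_N$, and let $4j-2\ge N$. In $B_N$ we have
$\Phi_j=\ell_j\,\chi(Y-5)$ with $Y=|y|/\rho_j(t)$, and $V_j$ is supported where
$4\le Y\le6$. Since $2^j\le1/\rho_j$, on this set we have
$$|\nabla Y|+\frac{|\ell_j'|}{\ell_j}\le\frac C{\rho_j},\qquad
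|\Delta Y|+\frac{|\ell_j''|}{\ell_j}\le\frac C{\rho_j^2}.$$
As $\ell_j\ge1$, it follows that
$$V_j\le C\ell_j^2\rho_j^{-2}\mathbf 1_{\{4\le Y\le6\}}
\le C\,4^{-j}\rho_j^{-4}\mathbf 1_{\{4\le Y\le6\}}\quad\text{in }B_N,$$
with $C=C(n)$. Integrating first in $y$, we see that the norm of $V_j$ in
$L^{(n-1)/4}(B_N)$ is at most $C(n,N)4^{-j}$. The finitely many remaining $V_j$
are bounded. Hence $V\in L^{(n-1)/4}_{\loc}(\R^n)$.

The function $V_j$ depends only on $t$ and $|y|$. Therefore
$V_j=-\dv\vec G_j$, where
$$\vec G_j(t,y)=-\Bigl(0,\ \frac y{|y|^{n-1}}
\int_0^{|y|}V_j(t,r)\,r^{n-2}dr\Bigr).$$
Each $\vec G_j$ is locally bounded, and for $4j-2\ge N$,
$$|\vec G_j|\le C\,4^{-j}\rho_j^{n-5}|y|^{2-n}\mathbf 1_{\{|y|>\rho_j\}}
\quad\text{in }B_N.$$
Let $p=(n-1)/3\ge2$. Since $(n-2)p>n-1$, for every $\rho>0$ we have
$$\int_{|y|>\rho}\bigl(\rho^{n-5}|y|^{2-n}\bigr)^pdy=C\rho^{n-1-3p}=C.$$
Thus $\vec G=\sum_j\vec G_j$ converges in $L^p_{\loc}$, it satisfies
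$\sigma=\dv\vec G$, and its $L^p$ norms on the slices
$B_N\cap\{t=\mathrm{const}\}$ are uniformly bounded. For $B(z,s)\subset B_N$ it
follows that $\int_{B(z,s)}|\vec G|^pdx\le C_Ns$. By H\"older's inequality,
$$\int_{B(z,s)}|\vec G|^2dx\le C_N\,s^{2/p+n(1-2/p)}=C_N\,s^{n-6}.$$
So $\sigma$ has all the integrability properties stated in Theorem
\ref{counterthm}.

\subsection{Nonexistence of positive solutions}
Let $0\le u\in L^{1,2}_{\loc}(\R^n)$ solve $-\Delta u=\sigma u$. Since
$\sigma\le0$, the function $u$ is subharmonic, and so
$u_*=\operatorname{ess\,sup}_{B_1}u$ is finite. Away from the axis, $u$ is
$C^1$ and $\Delta u=Vu$. We claim that
\begin{equation}\label{bdry}
u\le u_*\exp(c_j+\Phi_j/2)\quad\text{on }\partial D_j.
\end{equation}
This is proved by integrating \eqref{harnack} along three paths. To locate the
balls involved, note that
$0.95\,\rho_j(t)\le\rho_j(t')\le1.05\,\rho_j(t)$ whenever
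$|t'-t|\le\rho_j(t)/2$.

\smallskip
\textit{Step 1} (\textit{Along the tube}). For a unit vector
$\xi\in\R^{n-1}$ and $|t|\le4j$, let $\gamma_\xi(t)=(t,2\rho_j(t)\xi)$. Then
$\gamma_\xi(0)\in B_1$ and $|\gamma_\xi'|\le2$. By \eqref{free}, $V=0$ in the
ball of radius $\rho_j(t)/2$ about $\gamma_\xi(t)$. Hence
\begin{equation}\label{tube}
u(\gamma_\xi(t))\le u_*\exp\Bigl(4H\int_0^{|t|}\frac{d\tau}{\rho_j(\tau)}\Bigr)
\le u_*\exp(\ell_j(t)/2).
\end{equation}

\smallskip
\textit{Step 2} (\textit{Along the sphere}). Let $x\in\partial D_j$ with
$|x|=4j$, and put $d=\rho_j(4j)$. Move from $x$ along a meridian of the sphere,
toward the nearer pole on the axis, until $|y|=2\rho_j(t)$ for the first time.
This arc has length at most $7j$ and ends at a point $\gamma_\xi(t)$. By
\eqref{free}, $V=0$ in every ball of radius $d/2$ centered on the arc. Since
$\ell_j(t)/2\le2H/d$, it follows from \eqref{harnack} and \eqref{tube} that
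$$u(x)\le u_*\exp\Bigl(\frac{2H}d+\frac{14Hj}d\Bigr)\le u_*\exp(P_j/2).$$
As $\Phi_j(x)=P_j$, this proves \eqref{bdry} at $x$.

\smallskip
\textit{Step 3} (\textit{Across the tube}). Let $x=(t,y)\in\partial D_j$ with
$|y|=4\rho_j(t)$. The segment from $x$ to $(t,y/2)$ has length
$2\rho_j(t)\le2a_j$ and ends at a point $\gamma_\xi(t)$. The bound \eqref{mild}
holds in every ball of radius $\rho_j(t)/2$ centered on this segment. By
\eqref{harnack} and \eqref{tube},
$$u(x)\le e^{2H(2+\kappa_j)}u(t,y/2)\le u_*\exp(c_j+\ell_j(t)/2).$$
Here $\Phi_j(x)$ is a convex combination of $\ell_j(t)$ and $P_j$, so
$\Phi_j(x)\ge\ell_j(t)$. This completes the proof of \eqref{bdry}.

\smallskip
\textit{Step 4} (\textit{Comparison}). On $\partial D_j$ we have
$\Phi_j\ge\ell_j(0)$. By \eqref{bdry} and \eqref{aj}, the function
$$w=u-u_*e^{-j}e^{\Phi_j}$$
is nonpositive on $\partial D_j$. It is continuous on $\overline D_j$. In $D_j$
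we have $\Delta e^{\Phi_j}\le V_je^{\Phi_j}\le Ve^{\Phi_j}$, and therefore
$\Delta w\ge Vw$. So $w$ is subharmonic where it is positive, and the maximum
principle gives $w\le0$ in $D_j$.

A fixed point $x$ off the axis satisfies $x\in D_j$ and $\Phi_j(x)=0$ for all
large $j$. Thus $u(x)\le u_*e^{-j}$ for all large $j$, and $u=0$. Theorem
\ref{counterthm} is proved. \qed

\end{document}
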